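\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Fun}{\mathcal{C}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Imag}{Im}

\title{On sums of squares in tensor products\\ and an algebraic form of Hedetniemi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The level $s(A)$ of a commutative ring $A$ is the least number of squares that add up to $-1$.
In 1984 Dai and Lam asked whether $s(A\otimes_\RR B)=\min(s(A),s(B))$ for all affine $\RR$-algebras $A,B$.
This is the algebraic counterpart of Hedetniemi's conjecture on products of graphs.
We show that the answer is negative, by an exponential margin: for every $n\ge 4$ there are affine algebras of level $2^n$ whose tensor product has level at most $5n-7$.
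With a larger constant, both can be taken to be integral domains.

More generally, for every $N$ we construct one affine algebra of level $N$ whose tensor product with \emph{any} field of level $2^n$ over $\RR$ has level between $\min(N,n+1)$ and $\min(N,5n+1)$.
The main tool is a pair of polynomial identities, obtained by moving the roots of a real polynomial continuously onto the positive half-line.
\end{abstract}

\section{Introduction}\label{sec:intro}

All algebras in this paper are commutative $\RR$-algebras with unit, and all tensor products are over $\RR$.
An algebra is \emph{affine} if it is finitely generated.
We write $\Sigma_m(A)$ for the set of sums of $m$ squares in $A$.
The \emph{level} $s(A)$ is the least $m$ such that $-1\in\Sigma_m(A)$, or $\infty$ if there is none.
Pfister~\cite{Pfi65} proved that the level of a field, when finite, is a power of two, and that all powers of two occur.
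See~\cite{Hof16} for a survey on levels of rings.

A homomorphism $A\to B$ implies $s(B)\le s(A)$.
Since both factors map to a tensor product,
\begin{equation}\label{eq:trivial}
 s(A\otimes B)\le\min(s(A),s(B)).
\end{equation}
Dai and Lam~\cite[(11.2)]{DL84} asked whether equality holds for all affine algebras.
We show that the left side can be logarithmic in the right side.

\paragraph*{The topology of sums of squares}
The \emph{index} $\ind X$ of a space $X$ with an involution $x\mapsto -x$ is the least $d$ for which there is a $\ZZ_2$-map (a continuous equivariant map) from $X$ to the sphere $\Sph^d$.
Let $\Fun(X)$ be the algebra of continuous functions $f\colon X\to\CC$ satisfying $f(-x)=\overline{f(x)}$.
If $f_1^2+\dots+f_m^2=-1$ in $\Fun(X)$, then the imaginary parts of the $f_j$ are odd functions with no common zero, so they give a $\ZZ_2$-map to $\Sph^{m-1}$.
Conversely, the coordinates of such a map, multiplied by $i$, have squares adding up to $-1$.
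Hence $s(\Fun(X))=\ind X+1$, and the Borsuk--Ulam theorem says that
\[ s(\Fun(\Sph^{N-1}))=N. \]
This is how Dai, Lam and Peng~\cite{DLP80} proved that every positive integer is the level of a ring.

In the other direction, an affine algebra $B$ has a space $Y(B)$ of complex points, with complex conjugation as the involution.
Imaginary parts now give only an inequality:
\begin{equation}\label{eq:topbound}
 \ind Y(B)+1\le s(B).
\end{equation}
Our counterexamples come from combining two different reasons for a level to be large.
One factor has large level because of the Borsuk--Ulam theorem.
The other has large level because of Pfister's theorem, while its index is small.
We show that in the presence of the first factor, an upper bound on the index of the second can be turned into an algebraic identity.

\paragraph*{Results}
The step that needs an algebraic substitute is a case distinction: a real function without zeros splits its domain into a positive part and a negative part.
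We say that an algebra $A$ is \emph{$(p,q)$-separating} if there are Laurent polynomials $a,h\in A[t,t^{-1}]$ such that
\begin{equation}\label{eq:sep}
 -t\,a^2\in\Sigma_p(A[t,t^{-1}])
 \qquad\text{and}\qquad
 t+a^2h\in\Sigma_q(A[t,t^{-1}]).
\end{equation}
Informally, the first condition certifies that $t$ is negative where $a\neq0$, and the second certifies that $t$ is positive where $a=0$.
The algebra $\RR$ is not separating, since a real Laurent polynomial that vanishes on a half-line vanishes everywhere.
Algebras of small level are separating for trivial reasons.
The point is that $p$ and $q$ can stay bounded while the level grows.

\begin{theorem}[Separation]\label{thm:sep}
For every $N\ge2$, the algebra $\Fun(\Sph^{N-1})$ is $(3,2)$-separating.
Moreover, for every $N\ge 5$ there is a $(5,6)$-separating affine integral domain of level $N$.
\end{theorem}

Over a separating algebra, adding two sums of $m$ squares costs a constant number of extra squares, instead of $m$.

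\begin{theorem}[Compression]\label{thm:comp}
Let $R$ be an algebra over a $(p,q)$-separating algebra, with $q$ even.
If $u,v\in\Sigma_m(R)$ and $u$ is invertible, then $u+v\in\Sigma_{m+p+q}(R)$.
\end{theorem}

\subsection*{Hedetniemi's conjecture and the question of Dai and Lam}
Hedetniemi conjectured that $\chi(G\times H)=\min(\chi(G),\chi(H))$ for all finite graphs.
Matsushita~\cite{Mat19} and Wrochna~\cite{Wro19} showed that this would imply the topological statement $\ind(X\times Y)=\min(\ind X,\ind Y)$.
Wrochna also pointed out that the question of Dai and Lam is a third statement of the same kind, and that it seemed not to have been studied.
In this analogy the level corresponds to the chromatic number, $Y(B)$ to the box complex, and~\eqref{eq:topbound} to the topological lower bound on the chromatic number.

Hedetniemi's conjecture was refuted by Shitov~\cite{Shi19}.
Raanes~\cite{Raa26} recently showed that graphs of arbitrarily large chromatic number can have a $4$-colorable product.
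We are not aware of earlier progress on the algebraic question, and our proofs do not use these results.
The main theorem is the following.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there are affine algebras $A,B$ with
\[ s(A)=s(B)=2^n\qquad\text{and}\qquad s(A\otimes B)\le 5n-7. \]
There are also affine integral domains $A,B$ with $s(A)=s(B)=2^n$ and $s(A\otimes B)\le 11n-25$.
\end{theorem}

The smallest counterexample this gives has two factors of level $16$ and a product of level at most $13$.
The second factor in Theorem~\ref{thm:main} is explicit.
Call a set of the form $\{k2^j+1,\dots,(k+1)2^j\}$ a \emph{dyadic interval}, and for such a set $I$ let $u_I:=\sum_{\ell\in I}x_\ell^2$.
Define
\[ B_n:=\RR[x_1,\dots,x_{2^n}]\big[u_I^{-1} : I\subseteq\{1,\dots,2^n\}\text{ dyadic}\big]\Big/\big(1+x_1^2+\dots+x_{2^n}^2\big). \]
This is the coordinate ring of an open part of a smooth quadric.
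For it the bound~\eqref{eq:topbound} is exponentially far from tight.

\begin{theorem}\label{thm:gap}
For every $n\geq 1$ we have $s(B_n)=2^n$ and $\ind Y(B_n)=n$.
\end{theorem}

The collapse of the level is not special to $B_n$.
It happens for every field, with a first factor that does not depend on the field, and we can determine its size up to a constant factor.

\begin{theorem}\label{thm:fields}
For every $N\ge2$ there is an affine algebra $A_N$ of level $N$ such that for every field $F\supseteq\RR$ of finite level $2^n$,
\[ \min(N,\,n+1)\ \le\ s(A_N\otimes F)\ \le\ \min(N,\,5n+1). \]
\end{theorem}

The lower bound in Theorem~\ref{thm:fields} and the inequality $\ind Y(B_n)\ge n$ rely on the Milnor conjecture, proved by Voevodsky~\cite{Voe03}.
Theorem~\ref{thm:main} does not.
Its first statement needs only the Borsuk--Ulam theorem and Pfister's theorem.

\paragraph*{Organization}
Section~\ref{sec:prelims} fixes notation and states the results we quote.
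Section~\ref{sec:mult} treats small levels, proves Theorem~\ref{thm:gap}, which motivates the construction, and lists open questions.
In Section~\ref{sec:main} we deduce Theorems~\ref{thm:main} and~\ref{thm:fields} from the two technical theorems.
The Compression Theorem~\ref{thm:comp} is proved in Section~\ref{sec:comp} and the Separation Theorem~\ref{thm:sep} in Section~\ref{sec:sep}.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Sums of squares}
For $x,y\in R^m$ we write $x\cdot y:=\sum_j x_jy_j$, with no conjugation.
Thus $\Sigma_m(R)=\{x\cdot x : x\in R^m\}$.
We use two classical identities:
\begin{align}
 g&=\Big(\frac{g+1}{2}\Big)^2-\Big(\frac{g-1}{2}\Big)^2,\label{eq:diff}\\
 (1+\tau^2)(b_1^2+b_2^2)&=(b_1+\tau b_2)^2+(b_2-\tau b_1)^2.\label{eq:two}
\end{align}
By~\eqref{eq:two}, if $q$ is even then $\Sigma_q(R)$ is closed under multiplication by $1+\tau^2$, for every $\tau\in R$.

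\paragraph*{Topology}
For an affine algebra $B$, the space $Y(B)$ is the set of homomorphisms $B\to\CC$, with the Euclidean topology.
Evaluation gives a homomorphism $B\to\Fun(Y(B))$.
If $s(B)<\infty$, then the involution on $Y(B)$ is free.
Note that $\Fun(X)$ contains every even continuous real function on $X$, and $i$ times every odd one.

For a space $X$ with a free involution, $w\in H^1(X/\ZZ_2;\ZZ_2)$ denotes the class of the double cover $X\to X/\ZZ_2$.
If $\ind X<m$, then $w^m=0$, because $w$ is pulled back from $\RR P^{m-1}$.

\paragraph*{Fields}
We use Pfister's result in the following form (see also~\cite[Chapter~XI]{Lam05}).

\begin{theorem}[\cite{Pfi65}]\label{thm:pfister}
The level of a field is infinite or a power of two.
For $n\ge1$, the fraction field of $\RR[x_1,\dots,x_{2^n}]/(1+x_1^2+\dots+x_{2^n}^2)$ has level $2^n$.
\end{theorem}

The next lemma is well known. See~\cite{Ben17} for this way of bounding levels.

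\begin{lemma}\label{lem:milnor}
Let $B$ be an affine algebra of finite level, contained in a field $F$.
If $w^m=0$ on $Y(B)/\ZZ_2$ for some $m\ge1$, then $s(F)\le 2^{m-1}$.
\end{lemma}
\begin{proof}
By Cox's comparison theorem~\cite{Cox79}, $H^*(Y(B)/\ZZ_2;\ZZ_2)$ is the \'etale cohomology ring of $B$ with coefficients in $\ZZ_2$, and $w$ is the class $(-1)$.
Hence $(-1)^m=0$ in the Galois cohomology of $F$.
By~\cite{Voe03}, the symbol $\{-1,\dots,-1\}$ vanishes in $K^M_m(F)/2$.
The quadratic form $x_1^2+\dots+x_{2^m}^2$ therefore lies in the $(m+1)$-st power of the fundamental ideal of the Witt ring of $F$.
By the Arason--Pfister Hauptsatz~\cite[Chapter~X]{Lam05} it is hyperbolic.
Thus $s(F)<2^m$, and $s(F)$ is a power of two.
\end{proof}

\section{Multiplicativity of levels}\label{sec:mult}

\subsection*{Small levels}
The spheres $\Sph^0$ and $\Sph^1$ are multiplicative: if a product maps to one of them, so does a factor~\cite{Mat19,Wro19}.
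The algebraic analogue also holds. We record it for comparison and do not use it later.

\begin{lemma}\label{lem:small}
Let $A,B$ be nonzero affine algebras. If $s(A\otimes B)\le2$, then equality holds in~\eqref{eq:trivial}.
\end{lemma}
\begin{proof}
The level does not change modulo nilpotents, since $1+\varepsilon$ is a square when $\varepsilon$ is nilpotent.
The level of a direct product of rings is the maximum of the levels.
So we may assume that $A$ and $B$ are reduced and have no nontrivial idempotents.
We may also assume that $s(A),s(B)\ge2$.

A nontrivial idempotent $e\in A\otimes\CC$ would satisfy $\bar e=1-e$, and then $i(e-\bar e)$ would be a square root of $-1$ in $A$.
Hence $Y(A)$ is connected, and likewise $Y(B)$.
The connected space $Y(A)\times Y(B)$ has no $\ZZ_2$-map to $\Sph^0$, so $s(A\otimes B)=2$.
This means that $z\bar z=-1$ for some $z\in A\otimes B\otimes\CC$.

By Rosenlicht's lemma~\cite{Ros61}, a unit on a product of irreducible complex varieties satisfies $z(x,y)z(x',y')=z(x,y')z(x',y)$.
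Following chains of irreducible components, the identity holds on all of $Y(A)\times Y(B)$.
Thus $z=z_Az_B$ with $z_A\in A\otimes\CC$ and $z_B\in B\otimes\CC$.
The elements $z_A\bar z_A\in\Sigma_2(A)$ and $z_B\bar z_B\in\Sigma_2(B)$ have product $-1$.
So they are real constants, and one of them is negative.
\end{proof}

\subsection*{The gap between level and index}
The following proof is the model for the rest of the paper.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have $s(B_n)\le2^n$ by definition, and $s(B_n)\ge 2^n$ by Theorem~\ref{thm:pfister}.
Lemma~\ref{lem:milnor}, with $m=\ind Y(B_n)+1$ and $F$ the fraction field of $B_n$, gives $\ind Y(B_n)\ge n$.

For a dyadic interval $I$, let $K_I\subseteq Y(B_n)$ be the invariant set where $u_I$ is real and negative.
For the full interval this is all of $Y(B_n)$.
We show by induction that $\ind K_I\le j$ when $|I|=2^j$.
If $I=\{\ell\}$, then $\Imag x_\ell$ is an odd function with no zeros on $K_I$.

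Now let $I$ have halves $I'$ and $I''$.
Consider the closed subset $Z$ of $K_I$ where $\Imag u_{I'}=0$.
On $Z$ the function $u_{I'}$ is real and nonzero, so its sign splits $Z$ into two disjoint closed invariant sets $Z_-$ and $Z_+$.
We have $Z_-\subseteq K_{I'}$, and $Z_+\subseteq K_{I''}$ because $u_{I''}=u_I-u_{I'}$.
By induction there is an odd continuous map $g\colon Z\to\RR^{j}$ with no zeros.
Extend it to $K_I$ by Tietze's theorem and replace the extension by its odd part.
Then $(g,\Imag u_{I'})\colon K_I\to\RR^{j+1}$ is odd and has no zeros.
\end{proof}

The saving comes from using the same $j$ coordinates on $Z_-$ and on $Z_+$.
In the Compression Theorem, two sums of squares will likewise share the same $m$ coordinates.

It matters that the first factor contains more than polynomial functions on the sphere.
Suppose we used $A=\RR[z_1,\dots,z_N]/(1+z\cdot z)$ with $N=2^n$, and a field $F$ of level $N$.
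By the Cassels--Pfister subform theorem~\cite[Chapter~X]{Lam05}, the sum of $N$ squares stays anisotropic over the fraction field of $A\otimes F$.
So in that case $s(A\otimes F)=N$.

\subsection*{Open questions}
Let $f(N)$ be the minimum of $s(A\otimes B)$ over algebras with $s(A),s(B)\ge N$.
This is the analogue of the Poljak--R\"odl function of graphs.
We prove that $f(N)=O(\log N)$, but we do not decide whether $f$ is bounded, as it is for graphs~\cite{Raa26}.
By Theorem~\ref{thm:fields}, the algebra $A_N$ together with a field cannot show this.
Note also that our examples are not topological counterexamples.
The space $Y(A_N)$ has $\ZZ_2$-maps to and from $\Sph^{N-1}$, and the index of a product is the minimum of the indices when one factor is a sphere~\cite{DKV23}.

The least level of a product for which~\eqref{eq:trivial} can be strict lies between $3$ and $13$. What is it?
Can~\eqref{eq:trivial} be strict when both factors are smooth, or when both are fields?
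Finally, can the constant $5$ in Theorem~\ref{thm:fields} be replaced by $1$?

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:fields}}\label{sec:main}

By the Separation Theorem~\ref{thm:sep}, there are two identities witnessing~\eqref{eq:sep} over $\Fun(\Sph^{N-1})$, with $(p,q)=(3,2)$.
Let $A_N$ be the subalgebra generated by the finitely many coefficients that occur in them, and by $i$ times the $N$ coordinate functions.
Then $A_N$ is affine and $(3,2)$-separating.
The coordinate functions give $s(A_N)\le N$, and the inclusion in $\Fun(\Sph^{N-1})$ gives $s(A_N)\ge N$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be $(p,q)$-separating with $q$ even, and let $R:=A\otimes B_n$.
If $|I|=8$, then $u_I\in\Sigma_8(R)$.
If $I$ is a larger dyadic interval with halves $I',I''$, then $u_I=u_{I'}+u_{I''}$ and $u_{I'}$ is invertible.
The Compression Theorem~\ref{thm:comp} and induction give
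\[ u_I\in\Sigma_{8+(p+q)(j-3)}(R)\qquad\text{whenever }|I|=2^j\ge 8. \]
For the full interval $u_I=-1$, so $s(A\otimes B_n)\le 8+(p+q)(n-3)$.

The algebra $B_n$ is an affine domain, of level $2^n$ by Theorem~\ref{thm:pfister}.
Taking $A=A_{2^n}$ gives the bound $5n-7$.
Taking the domain of level $2^n$ from the Separation Theorem gives $11n-25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Let $R:=A_N\otimes F$.
We claim that $\Sigma_{2^j}(F)\subseteq\Sigma_{5j+1}(R)$ for all $j\ge0$.
This is clear for $j=0$.
An element of $\Sigma_{2^{j+1}}(F)$ has the form $u+v$ with $u,v\in\Sigma_{2^j}(F)\subseteq\Sigma_{5j+1}(R)$.
If $u=0$ there is nothing to prove.
Otherwise $u$ is invertible, and the Compression Theorem~\ref{thm:comp} applies.
Together with~\eqref{eq:trivial}, the claim gives the upper bound.

For the lower bound, let $m:=s(R)$ and suppose that $m<N$.
Choose an affine subalgebra $B\subseteq F$ of finite level such that $-1\in\Sigma_m(A_N\otimes B)$, and let $Y:=Y(B)$.
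The homomorphism $A_N\otimes B\to\Fun(\Sph^{N-1}\times Y)$ shows that $\ind(\Sph^{N-1}\times Y)<m$.
Hence $w^m=0$ on $(\Sph^{N-1}\times Y)/\ZZ_2$.
This space is an $\Sph^{N-1}$-bundle over $Y/\ZZ_2$.
By the Gysin sequence, the projection is injective on mod~$2$ cohomology in degrees less than $N$.
Thus $w^m=0$ already on $Y/\ZZ_2$.
(This step is a special case of the product formula for the homological index in~\cite{DKV23}.)
Lemma~\ref{lem:milnor} gives $2^n\le2^{m-1}$, that is, $m\ge n+1$.
\end{proof}

\section{Proof of the Compression Theorem~\ref{thm:comp}}\label{sec:comp}

We first make the two vectors orthogonal.
What is left over is then a sum of $q$ squares plus a multiple of $a^2$.
The multiple of $a^2$ is absorbed along the first vector, at the price of $p$ more squares.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Since $u$ is invertible, we can substitute $t=u$ in~\eqref{eq:sep}.
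This gives elements $a,h\in R$ such that
\[ -ua^2\in\Sigma_p(R)\qquad\text{and}\qquad \sigma:=u+a^2h\in\Sigma_q(R). \]
Write $u=x\cdot x$ and $v=y\cdot y$ with $x,y\in R^m$.
Let $\tau:=(x\cdot y)/u$ and $z:=y-\tau x$.
Then $z\cdot x=0$ and $v=z\cdot z+\tau^2u$.
Setting $g:=-(1+\tau^2)h/u$, we obtain
\[ u+v\ =\ z\cdot z+(1+\tau^2)u\ =\ z\cdot z+g\,ua^2+(1+\tau^2)\sigma. \]
By~\eqref{eq:diff} we can write $g=g_+^2-g_-^2$ with $g_\pm\in R$.
Let $z':=z+g_+a\,x\in R^m$.
Since $z\cdot x=0$, we have $z'\cdot z'=z\cdot z+g_+^2\,ua^2$.
Therefore
\[ u+v\ =\ z'\cdot z'\ +\ g_-^2\,(-ua^2)\ +\ (1+\tau^2)\,\sigma. \]
The first term is in $\Sigma_m(R)$ and the second is in $\Sigma_p(R)$.
The third is in $\Sigma_q(R)$ by~\eqref{eq:two}.
\end{proof}

\section{Proof of the Separation Theorem~\ref{thm:sep}}\label{sec:sep}

Let $D:=N-1\ge1$.
We view a point $\lambda=(\lambda_0,\dots,\lambda_D)$ of the unit sphere $\Sph^{D}$ as the nonzero real polynomial
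\[ \delta_\lambda(t):=\lambda_0+\lambda_1t+\dots+\lambda_Dt^D. \]
Its coefficients are odd in $\lambda$, so $-\delta^2=(i\delta)^2$ is a square in $\Fun(\Sph^D)[t]$.
Because of this, the polynomial $a$ in~\eqref{eq:sep} need not vanish on the positive half-line.
It is enough that it is dominated there by $\delta$.
We obtain it by replacing each root of $\delta$ with its absolute value.
Continuity of a family of polynomials of bounded degree always refers to the coefficients.

\begin{lemma}\label{lem:roots}
There are real polynomials $a_\lambda$ of degree at most $D$, depending continuously on $\lambda\in\Sph^D$, such that $a_{-\lambda}=a_\lambda$ and
\begin{enumerate}
\item[(i)] $|a_\lambda(t)|\le|\delta_\lambda(t)|$ for $t\ge0$;
\item[(ii)] $|a_\lambda(t)|\ge\min(1,|t|^D)$ for $t\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Factor $\delta_\lambda$ over $\CC$ as
\[ \delta_\lambda(t)=c\prod_{j=1}^D(\alpha_jt-\beta_j),\qquad c>0,\quad |\alpha_j|^2+|\beta_j|^2=1, \]
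where factors with $\alpha_j=0$ account for a drop in degree.
Define
\[ a_\lambda(t):=c\prod_{j=1}^D\big(|\alpha_j|\,t-|\beta_j|\big). \]
The factors of $\delta_\lambda$ are unique up to their order and up to scalars of absolute value $1$.
Hence $a_\lambda$ is well defined, and $a_{-\lambda}=a_\lambda$.

The products of $D$ normalized factors form a compact set of nonzero polynomials, so $c$ is bounded on $\Sph^D$.
If $\lambda^{(k)}\to\lambda$, then every subsequence has a further subsequence along which $c$ and all $\alpha_j,\beta_j$ converge.
The limits form a factorization of $\delta_\lambda$, so $a_{\lambda^{(k)}}\to a_\lambda$ along it.
This proves continuity.

For $t\ge0$ we have $\big||\alpha_j|t-|\beta_j|\big|\le|\alpha_jt-\beta_j|$, which gives (i).
For $t\le0$, we expand the product and apply the triangle inequality to each coefficient:
\[ |a_\lambda(t)|=c\prod_{j=1}^D\big(|\alpha_j||t|+|\beta_j|\big)\ \ge\ \sum_{k=0}^D|\lambda_k|\,|t|^k. \]
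This gives (ii), since $\sum_k|\lambda_k|\ge1$.
\end{proof}

To turn inequalities into identities we use the classical spectral factorization, in the manner of Fej\'er and Riesz.
We include the proof, as we need continuity also where the degree drops.

\begin{lemma}\label{lem:spectral}
Let $P$ range over the real polynomials of degree at most $2M$ that are nonnegative on $\RR$.
Then $P=p_1^2+p_2^2$ for real polynomials $p_1,p_2$ of degree at most $M$ that depend continuously on $P$.
\end{lemma}
\begin{proof}
For $P\neq0$ there is a unique complex polynomial $P^\sharp$ that satisfies $|P^\sharp|^2=P$ on $\RR$, has no roots in the open upper half-plane, and has $P^\sharp(i)>0$.
Indeed, its roots must be the roots of $P$ in the open lower half-plane, together with the real roots of $P$ taken with half their multiplicity.
The remaining conditions then fix the leading coefficient.
Set $0^\sharp:=0$.

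Suppose that $P_k\to P$.
The polynomials $P_k^\sharp$ have degree at most $M$ and are uniformly bounded on $[0,1]$, so their coefficients are bounded.
Any limit point $Q$ satisfies $|Q|^2=P$ on $\RR$ and $Q(i)\ge0$.
By Hurwitz's theorem, $Q$ is zero or has no roots in the open upper half-plane.
In both cases $Q=P^\sharp$.
Hence $P\mapsto P^\sharp$ is continuous, and we define $p_1,p_2$ by $P^\sharp=p_1+ip_2$.
\end{proof}

We can now prove the first half of the theorem.

\begin{lemma}\label{lem:identities}
There are polynomials $a,\gamma_1,\gamma_2,\gamma_3,b_1,b_2\in\Fun(\Sph^D)[t]$, with $\deg a\le D$, $\deg\gamma_j\le D+1$ and $\deg b_j\le 2D+1$, such that
\begin{equation}\label{eq:identities}
 \gamma\cdot\gamma=-t\,a^2
 \qquad\text{and}\qquad
 b\cdot b=t^{2D+1}+a^2(1+t^2)^{D+1}.
\end{equation}
In particular $\Fun(\Sph^D)$ is $(3,2)$-separating.
\end{lemma}
\begin{proof}
Take $a_\lambda$ from Lemma~\ref{lem:roots} and consider the real polynomials
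\[ P_\lambda:=(1+t)^2\delta_\lambda^2-t\,a_\lambda^2,
 \qquad
 Q_\lambda:=t^{2D+1}+a_\lambda^2\,(1+t^2)^{D+1}. \]
Both are continuous and even in $\lambda$.
We check that both are nonnegative on $\RR$.
For $P_\lambda$ this is clear when $t\le0$, and when $t\ge0$ it follows from (i) and $(1+t)^2\ge t$.
For $Q_\lambda$ it is clear when $t\ge0$.
When $-1\le t\le0$, property (ii) gives $a_\lambda^2\ge t^{2D}\ge|t|^{2D+1}$.
When $t\le-1$, it gives $a_\lambda^2\ge1$, while $(1+t^2)^{D+1}\ge|t|^{2D+1}$.

By Lemma~\ref{lem:spectral}, $P_\lambda=\gamma_1^2+\gamma_2^2$ and $Q_\lambda=b_1^2+b_2^2$, with the required degrees.
The coefficients of these four polynomials are continuous real functions of $\lambda$.
They are even, because they depend only on $P_\lambda$ and $Q_\lambda$.
So they belong to $\Fun(\Sph^D)$, as do the coefficients of $a$ and of $\gamma_3:=i(1+t)\delta$.
Now $\gamma\cdot\gamma=P-(1+t)^2\delta^2=-ta^2$, which proves~\eqref{eq:identities}.

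Dividing the second identity by the square $t^{2D}$ gives~\eqref{eq:sep}, with $h:=t^{-2D}(1+t^2)^{D+1}$.
\end{proof}

The algebra $\Fun(\Sph^D)$ has zero divisors.
To obtain a domain we take the generic solution of~\eqref{eq:identities}, allowing five squares in each identity.
Integrality then follows from a standard dimension count.

\begin{lemma}\label{lem:prime}
Let $r\ge5$ and $M\ge0$.
Let $\gamma$ be a vector of $r$ polynomials in $t$ of degree at most $M$, with indeterminate coefficients.
Then the $2M+1$ coefficients of $\gamma\cdot\gamma$ form a regular sequence and generate a prime ideal, in the polynomial ring over $\CC$ on these indeterminates.
\end{lemma}
\begin{proof}
Identify polynomials of degree at most $M$ with the space $V_M$ of binary forms of degree $M$.
Let $Z_M\subseteq V_M^r$ be the scheme defined by $\gamma\cdot\gamma=0$, and let $e_M:=r(M+1)-(2M+1)$.
We show by induction that $\dim Z_M=e_M$ and that the singular locus of $Z_M$ has dimension at most $e_M-2$.
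For $M=0$ this is clear, as $Z_0$ is a quadric cone, singular only at the origin.

Let $M\ge1$ and $\gamma\in Z_M$.
Suppose first that the entries of $\gamma$ have no common zero on the projective line.
Then their span contains two coprime forms $f,g$.
The map $V_M^2\to V_{2M}$ given by $(\eta,\eta')\mapsto f\eta+g\eta'$ has a one-dimensional kernel, spanned by $(g,-f)$, so it is surjective.
Hence the differential $\eta\mapsto2\,\gamma\cdot\eta$ is surjective, and $Z_M$ is smooth of dimension $e_M$ at $\gamma$.

All other points have the form $\ell\gamma'$ with $\ell\in V_1$ and $\gamma'\in Z_{M-1}$.
A scalar can be moved between $\ell$ and $\gamma'$, so these points form a set of dimension at most
$e_{M-1}+1=e_M-(r-3)\le e_M-2$.
Every component of $Z_M$ has dimension at least $e_M$, so this completes the induction.

Thus $Z_M$ is a complete intersection that is regular in codimension one.
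By Serre's criterion it is normal.
It is also connected, being a cone, so it is integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The first statement is Lemma~\ref{lem:identities}.
For the second, let $N\ge5$.
Take as indeterminates the coefficients of a polynomial $a$ of degree at most $D$, of a vector $\gamma$ of five polynomials of degree at most $D+1$, and of a vector $b$ of five polynomials of degree at most $2D+1$.
Add $N$ more indeterminates $z=(z_1,\dots,z_N)$.
Let $A$ be the $\RR$-algebra on these generators, subject to $z\cdot z=-1$ and to the identities~\eqref{eq:identities}, read coefficient by coefficient.

As in Lemma~\ref{lem:identities}, $A$ is $(5,5)$-separating, and hence $(5,6)$-separating.
Clearly $s(A)\le N$.
There is a homomorphism $A\to\Fun(\Sph^{N-1})$: send $z$ to $i\lambda$, and send $a,\gamma,b$ to the polynomials of Lemma~\ref{lem:identities}, padded with zeros.
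Hence $s(A)=N$.

It remains to show that $A$ is a domain, and it suffices to do so for $A\otimes\CC$.
Grade the polynomial ring by giving degree $0$ to the coefficients of $a$ and degree $1$ to all other indeterminates.
Each defining relation has the form $f_k=q_k-c_k$, where $c_k$ has degree $0$ and $q_k$ is a coefficient of $\gamma\cdot\gamma$, of $b\cdot b$, or of $z\cdot z$.
These three groups of quadrics involve disjoint sets of indeterminates, and Lemma~\ref{lem:prime} applies to each group.
A tensor product over $\CC$ of affine domains is a domain.
So the $q_k$ together form a regular sequence generating a prime ideal.

We claim that the leading form of every nonzero element $f=\sum_k g_kf_k$ lies in the ideal $(q_k)_k$.
Choose the expression with $\max_k\deg g_k$ minimal.
If the terms of top degree cancel, then the top parts of the $g_k$ form a syzygy of the $q_k$.
Since the sequence is regular, this syzygy is a combination of the trivial ones $q_kq_l-q_lq_k$.
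Subtracting the same combination of the expressions $f_kf_l-f_lf_k$ lowers $\max_k\deg g_k$, a contradiction.
So there is no cancellation, and the claim follows.

By the claim, the graded ring associated with the degree filtration of $A\otimes\CC$ is the quotient of the polynomial ring by $(q_k)_k$.
This is a domain, and therefore so is $A\otimes\CC$.
\end{proof}

\end{document}
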